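\documentclass[floatfix,aps,prd,amsmath,amssymb,nofootinbib,eqsecnum]{revtex4}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{The Critical Coupling for Random Vortex Condensates in the
Chern-Simons Higgs Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical Chern-Simons parameter $\theta_c$, below which the self-dual
Chern-Simons-Higgs model on a torus $\Omega$ supports a condensate of $N$
prescribed vortices, is determined for large $N$. We prove that, for all but a
vanishing fraction of the vortex positions,
$\theta_c=[1+o(1)]\,e^2v^2\sqrt{|\Omega|/(4\pi N\ln N)}$. This is the upper
bound of Caffarelli and Yang divided by $\sqrt{\ln N}$. The threshold is set by
rare groups of vortices that nucleate an ever growing droplet of the symmetric
phase, and we obtain the exact leading exponent of the nucleation probability.
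The transition is shown to be discontinuous, with the mean of $|\phi|^2$
jumping from $v^2$ to zero as $N\to\infty$. Nonuniform vortex densities and
the infinite plane are also treated.
\end{abstract}

\maketitle

\section{Introduction}

A Chern-Simons (CS) term ties electric charge to magnetic flux. The vortices
of a planar gauge theory with such a term are therefore charged and can obey
fractional statistics, which makes them useful models of anyonic matter. The
simplest relativistic example is the Chern-Simons-Higgs (CSH) model. With a
particular sixth-order potential it is self-dual~\cite{hkp,jw}. Its symmetric
and broken vacua are then degenerate and can be joined by a domain
wall~\cite{jlw}, and in the plane there are static solutions with any finite
set of prescribed vortices~\cite{wang,sy}.

A state with a finite density of vortices, or condensate, is described by a
solution on a torus $\Omega$. Caffarelli and Yang~\cite{cy} proved that, for
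$N$ prescribed vortex positions, self-dual condensates exist when the CS
parameter $\theta$ is below a critical value $\theta_c$ and do not exist above
it. They also showed that
\begin{equation}
0<\theta_c\le e^2v^2\sqrt{\frac{|\Omega|}{4\pi N}}\;,
\label{CY}
\end{equation}
where $e$ is the gauge coupling, $v$ the vacuum value of the scalar field and
$|\Omega|$ the area. Tarantello~\cite{tar} obtained a solution at $\theta_c$
and a second one below it. Much of the later work concerns the limit
$\theta\to0$ at fixed $N$ (see e.g. Refs.~\cite{ly,defm,lz}) or generalized
models, where bounds of the form (\ref{CY}) appear again~\cite{han,hs}. With a
Maxwell term included, Flood and Speight~\cite{fs} bounded the critical
coupling from below, uniformly in the positions at fixed $N$, and found
numerically on the sphere that it depends on those positions. In the Abelian
Higgs model the corresponding threshold is known exactly and involves only the
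mean density~\cite{bradlow,wy}. For the CSH model, to our knowledge, even the
order of magnitude of $\theta_c$ for a typical configuration has not been
established.

Ramos and Medeiros Neto~\cite{rm} asked where this critical point lies and what
the order of the transition is. By matching a dual action to a field theory
for the vortices, in the London approximation, they estimated
$\theta_c\simeq(\ln6/\pi)\,e^2$, with a one-loop reduction of about $17\%$.
This estimate was later used in Ref.~\cite{casimir}. The order of the
transition was left open.

Here we answer both questions for the critical point of Ref.~\cite{cy}, when
the number of vortices is large and their positions are independent and
uniformly distributed. We work with the full self-duality equations and prove
that, with probability tending to one,
\begin{equation}
\theta_c=\theta_*\left[1+{\cal O}\!\left(\frac{(\ln\ln N)^2}{\sqrt{\ln N}}
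\right)\right],\qquad
\theta_*\equiv e^2v^2\sqrt{\frac{|\Omega|}{4\pi N\ln N}}\;.
\label{main}
\end{equation}

Our strategy rests on the following picture, in which lengths are measured in
units of the inverse Higgs mass. A group of $k$ vortices forms a droplet of the
symmetric phase, with the flux on its wall. For coincident vortices and large
$k$ the droplet is a disk of radius $2k$~\cite{bg}. Absorbing one more vortex
enlarges its area by about $8\pi k$, so that at vortex density $n$ it captures
on average $8\pi nk$ new ones. Growth therefore sustains itself beyond
$K=1/(8\pi n)$ vortices. This size turns out to be reached with probability
about $\ee^{-K/2}$, and the condition $N\ee^{-K/2}\approx1$ gives $\theta_*$.
The picture serves only as motivation, and both bounds are derived from the
field equation. The mechanism is analogous to metastability in bootstrap
percolation, and we borrow from that subject the merging of clusters and their
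decomposition into seeds~\cite{al,holroyd}.

The plan of the paper is the following. Section II presents the model and
bounds the size of a droplet of arbitrary shape. In Sec. III we construct the
condensate when no droplet reaches the critical size, and we bound the
probability that one does. In Sec. IV we give a criterion that rules out every
solution and find the probability that it is met. The critical coupling and
the nature of the transition are obtained in Sec. V, and Sec. VI contains our
conclusions.

\section{The Self-Dual Model and its Vortex Droplets}

In the conventions of Ref.~\cite{rm}, the Euclidean action is
\begin{equation}
S_E=\int d^3x\left[-i\frac{\theta}{4}\epsilon_{\mu\nu\gamma}A_\mu F_{\nu\gamma}
+|(\partial_\mu+ieA_\mu)\phi|^2
+\frac{e^4}{\theta^2}|\phi|^2\left(|\phi|^2-v^2\right)^2\right],
\end{equation}
with $\theta>0$. Let $X$ be the set of zeros of $\phi$, counted with
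multiplicity, and put $U=-\ln(|\phi|^2/v^2)$. The static self-duality equations
are equivalent to~\cite{hkp,jw,cy}
\begin{equation}
-\Delta U+\lambda\,\beta(U)=4\pi\sum_{p\in X}\delta_p\;,\qquad
\beta(s)=\ee^{-s}(1-\ee^{-s})\;,\qquad \lambda=\frac{4e^4v^4}{\theta^2}\;.
\label{eq}
\end{equation}
On a flat torus every solution is positive, and a solution exists if and only
if $\lambda\ge\lambda_c(X)\equiv4e^4v^4/\theta_c^2$~\cite{cy,tar}. Since
$\beta\le1/4$, integration of Eq.~(\ref{eq}) gives
$\lambda_c\ge16\pi N/|\Omega|$, which is the upper bound in Eq.~(\ref{CY}).

Until Sec. V we rescale lengths so that $\lambda=1$, unless another value is
indicated. We write $\#S$ for the number of points of $S$, $|E|$ for the area
of $E$, and $B_\rho$ for the disk of radius $\rho$ about the origin. The letters
$C$ and $c$ denote positive constants that may change from line to line and
depend at most on the shape of $\Omega$.

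We use the monotone iteration of Ref.~\cite{cy}. Let $G>0$ be the Green
function of $1-\Delta$, on the torus or on the plane, and set
\begin{equation}
U^{(0)}=0\;,\qquad
U^{(j+1)}=G*\Big[4\pi\sum_{p\in X}\delta_p+U^{(j)}-\beta(U^{(j)})\Big]\;.
\label{iter}
\end{equation}
Call an integrable $W\ge0$ a supersolution if it satisfies Eq.~(\ref{eq}), as a
distribution, with $=$ replaced by $\ge$. The function $s-\beta(s)$ is
nondecreasing for $s\ge0$. Hence the iterates increase with $j$ and with $X$,
and they stay below every supersolution. If a supersolution exists, they
converge to the minimal positive solution. It follows that the minimal solution
and $\lambda_c(X)$ increase when vortices are added. In the original units, the
minimal solution decreases when $\lambda$ increases.

In the plane, for every finite set $S$ of vortices, Eq.~(\ref{eq}) has a
positive solution that decays exponentially at infinity~\cite{wang,sy}. So
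there is a minimal one, $U_S$, which decays exponentially together with its
gradient. With $k=\#S$, it satisfies
\begin{equation}
U_S(x)\ge4\pi G(x-p)\quad(p\in S)\;,\qquad \int\beta(U_S)\,d^2x=4\pi k\;.
\label{flux}
\end{equation}
We define the \emph{droplet} of $S$ as the region where $|\phi|^2<v^2/2$,
\begin{equation}
D(S)=\{x:\;U_S(x)>\ln2\}\;,
\end{equation}
and write $D_d(S)$ for the set of points at distance less than $d$ from it. The
droplet is bounded, contains $S$ and increases with $S$. Each of its components
contains a vortex, because $U_S$ is subharmonic away from $S$.

We first bound its area, adapting the isoperimetric argument of Ding for the
Liouville equation (see Ref.~\cite{chenli}). Write $U=U_S$ and
$\Phi(t)=\int_{\{U<t\}}\beta(U)\,d^2x$. At every regular value $t>0$ of $U$,
and so for almost all $t$, the divergence theorem and the coarea formula give
\begin{equation}
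\Phi(t)=\int_{\{U=t\}}|\nabla U|\,dl\;,\qquad
\Phi'(t)=\beta(t)\int_{\{U=t\}}\frac{dl}{|\nabla U|}\;.
\end{equation}
By the Schwarz and isoperimetric inequalities,
$\Phi\Phi'\ge4\pi\beta(t)\,|\{U>t\}|$. We integrate over $t$, using that $\Phi$
increases to $4\pi k$ and that $\int_0^s\beta=(1-\ee^{-s})^2/2$. The result is
\begin{equation}
\int(1-\ee^{-U_S})^2\,d^2x\le4\pi k^2\;.
\label{iso}
\end{equation}
For $s\ge\ln2$ one has $1\le(1-\ee^{-s})^2+3\beta(s)$. Therefore
$|D(S)|\le4\pi k^2+12\pi k$.

Next we control the boundary. If $U(x)\le1$, there is no vortex within distance
$1/2$ of $x$, by Eq.~(\ref{flux}) and because $4\pi G>1$ on $B_{1/2}$. In that
disk $U>0$ solves a linear equation $\Delta U=aU$ with $0\le a\le1$. The
Harnack inequality and the interior gradient estimate~\cite{gt} then give a
universal $C_0\ge1$ such that
\begin{equation}
|\nabla U_S|\le C_0\,U_S\qquad\text{wherever }U_S\le1\;.
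\label{grad}
\end{equation}
Thus $1/2\le U\le1$ on the disk of radius $1/(4C_0)$ about any point of
$\partial D(S)$, and this disk contributes at least a fixed amount to the
integral in Eq.~(\ref{flux}). At most $Ck$ such disks can be disjoint, so
$\partial D(S)$ is covered by $Ck$ unit disks. For $d\ge1$ we conclude that
\begin{equation}
|D_d(S)|\le4\pi k^2+Ckd^2\;,\qquad
\text{each component of $D_d(S)$ has diameter at most }Ckd\;.
\label{size}
\end{equation}
For the second statement, note that the projection of $D(S)$ on any line is
contained in that of its boundary.

Finally, $\beta(s)\ge s/3$ for $0\le s\le\ln2$. Let $x$ be at distance $t$ from
$D(S)$, and compare $U$ with a radial solution of $\Delta V=V/3$ on the disk of
radius $t$ about $x$. This gives
\begin{equation}
U_S(x)\le\frac{\ln2}{I_0(t/\sqrt3)}\le C\ee^{-t/2}\;,
\label{decay}
\end{equation}
where $I_0$ is the modified Bessel function. None of the constants above
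depends on the number or on the positions of the vortices.

\section{Construction of the Condensate}

In this section and the next, $T$ is a dilated copy of $\Omega$ and $X$ is a
Poisson process of density $n$ on $T$, where
\begin{equation}
n=\frac{1}{8\pi K}\;,\qquad K^7\le|T|\le\ee^K\;,
\label{setup}
\end{equation}
and $K$ is sufficiently large. Disks of radius $K^3$ are then embedded in $T$.
All the droplets considered below lie in much smaller disks, so we can identify
them with planar droplets.

Let $\ell=C_1\ln K$, with $C_1$ to be fixed shortly, and call $D_\ell(S)$ the
\emph{halo} of $S$. We divide $X$ into clusters, starting from single vortices.
As long as two clusters have intersecting halos, we replace them by their
union. We say that the procedure \emph{fails}, and stop it, if a cluster with
at least $K$ points appears. By induction the halo of every cluster is
connected: it contains the two intersecting halos from which it arose, and each
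of its components contains a vortex. By Eq.~(\ref{size}), the halo of a cluster
of $k$ points has diameter at most $Ck\ell$.

Suppose first that the procedure does not fail. It then ends with clusters
$S_i$, of sizes $k_i<K$, whose halos are disjoint. To join the functions
$U_{S_i}$ we flatten their tails. Put
\begin{equation}
\gamma=\frac{1}{3C_0^2}\;,\qquad s_0=\ln2\;,\qquad s_1=s_0(K+1)^{-1/\gamma}\;,
\qquad z(s)=\frac1K\left(\frac{s_0}{s}\right)^{\gamma}.
\end{equation}
Let $H$ be the continuous function with $H(s)=s$ for $s\ge s_0$, with
$H'=1+1/K-z$ on $[s_1,s_0]$, and equal to a constant $H_0$ for $s\le s_1$. Its
derivative is Lipschitz and lies in $[0,1]$. Hence $s\le H(s)\le s_0$ for
$s\le s_0$, and
\begin{equation}
H(s)\le H_0+s\;,\qquad 0<H_0\le s_1+\int_0^{s_0}z\,ds\le\frac2K\;.
\label{H0}
\end{equation}
Where $s_1<U<s_0$, with $U=U_{S_i}$, Eq.~(\ref{grad}) gives
\begin{eqnarray}
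\Delta H(U)&=&\left(1+\frac1K-z\right)\beta(U)+\gamma z\,\frac{|\nabla U|^2}{U}
\nonumber\\
&\le&\left(1+\frac1K\right)\beta(U)-z\left[\beta(U)-\frac U3\right]
\le\left(1+\frac1K\right)\beta(H(U))\;.
\end{eqnarray}
The last step uses that $\beta$ is increasing on $[0,s_0]$. Where $U\ge s_0$ or
$U\le s_1$ the same inequality is immediate, away from the vortices.

By Eq.~(\ref{decay}), we can fix $C_1$ so that $U_{S_i}<s_1$ outside
$D_{\ell-1}(S_i)$. Define $W=H(U_{S_i})$ on the $i$th halo and $W=H_0$ on the
rest of $T$. Then $W$ is a supersolution on $T$ for $\lambda=1+1/K$. Together
with Eqs.~(\ref{flux}), (\ref{iso}) and (\ref{H0}), this gives
\begin{equation}
\lambda_c(X)\le1+\frac1K\;,\qquad
\int_T(1-\ee^{-W})\,d^2x\le\frac{2|T|}{K}+8\pi\sum_ik_i^2\;.
\label{glue}
\end{equation}

We now estimate the probability of failure. Let $k_0=\lceil\ln K\rceil$, and
choose $d\le C\ln^2K$ such that $d-\ell$ bounds the diameter of the halo of any
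cluster with fewer than $2k_0$ points. By Eq.~(\ref{size}) there is a positive
integer $b\le C\ln^4K$ such that, for every finite set $A$,
\begin{equation}
n\,|D_d(A)|\le\frac{(\#A+b)^2}{2K}\;.
\label{area}
\end{equation}

In case of failure there is a cluster $S$ with $K\le\#S<2K$, and its diameter
is less than $K^2$. Consider all the clusters from which $S$ was built,
including $S$ itself. Call one of them a \emph{seed} if it has at least $k_0$
points and was formed from two clusters with fewer than $k_0$ points each.
There is at least one seed. The seeds are disjoint and have diameter at most
$d$. Let $S_0$ be their union. We claim that
\begin{equation}
A\supset S_0\ \text{ and }\ A\not\supset S\qquad\Longrightarrow\qquad
D_d(A)\ \text{contains a point of }S\setminus A\;.
\label{reach}
\end{equation}
To see this, take a smallest one among these clusters that has at least $k_0$
points and is not contained in $A$. It is not a seed, so one of its two parts,
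$S'$, has at least $k_0$ points. By minimality $S'\subset A$. The other part,
$S''$, is then not contained in $A$, and by minimality it has fewer than $k_0$
points. The halos of $S'$ and $S''$ meet, so
$S''\subset D_d(S')\subset D_d(A)$. This proves the claim.

Equation (\ref{reach}) lets us add the vortices one at a time. Fix a set $A$ of
$s<2K$ points in a disk of radius $K^2$, and let $X$ be independent of it. Scan
the part of $D_d(A)$ not yet examined, say from left to right, until a point of
$X$ is found. Add this point to $A$ and repeat, ending the search if no point
is found. Let $P_A$ be the probability that the set reaches at least $K$
points. Up to that time it stays in a disk of radius $CK^2$, by
Eq.~(\ref{size}).

A Poisson process is independent in disjoint regions. The areas scanned between
consecutive discoveries, multiplied by $n$, can therefore be taken to be
independent exponential variables of mean one. We label as $\xi_j$ the one used
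when $\#A=j-b$. Since $D_d(A)$ grows with $A$, it contains everything scanned
so far. By Eq.~(\ref{area}), success then requires
\begin{equation}
\xi_{s+b}+\dots+\xi_j\le\frac{j^2}{2K}\qquad\text{for }s+b\le j\le
J\equiv\lfloor K\rfloor\;.
\label{path}
\end{equation}
Suppose that $s+b\le J$. The weights $\alpha_j=K/j-1$ are nonnegative and
decreasing for $j\le J$, so summation by parts turns Eq.~(\ref{path}) into
\begin{equation}
\sum_{j=s+b}^J\alpha_j\xi_j\le\sum_{j=1}^J\alpha_j\frac{2j-1}{2K}
\le\sum_{j=1}^J\left(1-\frac jK\right)\le\frac K2\;.
\end{equation}
The mean of $\ee^{-\alpha_j\xi_j}$ is $j/K$. Markov's inequality and the
Stirling bound $J!/K^J\le K\ee^{-K}$ now give
\begin{equation}
P_A\le\ee^{K/2}\prod_{j=s+b}^J\frac jK\le\ee^{-K/2}\,\frac{K^{s+b}}{s!}\;.
\label{PA}
\end{equation}
If instead $s+b>J$, then $K/2\le s<2K$. In this range $K^s/s!\ge\ee^{K/2}$ by
Stirling's formula, so the final bound in Eq.~(\ref{PA}) holds trivially.

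By Eq.~(\ref{reach}), failure implies that the search started from $S_0$
succeeds in $X\setminus S_0$. We sum over all possible seeds by the Mecke
formula~\cite{lp}. It expresses the expected sum over $s$-tuples of distinct
points of $X$ as an integral with measure $(n\,d^2x)^s$, in which the remaining
points form an independent copy of $X$. For $m$ seeds of given sizes, with $s$
points in total, the admissible tuples have measure at most
\begin{equation}
n|T|\,(\pi nK^4)^{m-1}(\pi nd^2)^{s-m}\le|T|\,K^{4m}
\left(\frac{d^2}{8K}\right)^s\le|T|\left(\frac{\ee^4d^2}{8K}\right)^s,
\end{equation}
because $m\le s/\ln K$. There are at most $2^s$ lists of sizes with sum $s$.
The probability of failure is thus at most
\begin{equation}
|T|\,\ee^{-K/2}K^b\sum_{s\ge0}\frac{1}{s!}\left(\frac{\ee^4d^2}{4}\right)^s
\le|T|\exp\left(-\frac K2+C\ln^5K\right).
\label{fail}
\end{equation}
In view of Eq.~(\ref{glue}), we have shown that
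\begin{equation}
\PP\left[\lambda_c(X)>1+\frac1K\right]\le
|T|\exp\left(-\frac K2+C\ln^5K\right).
\label{upper}
\end{equation}

The construction also shows that the condensate is close to the broken vacuum.
A cluster with more than five points contains an earlier cluster with six to
ten points. It therefore contains a vortex with five others within distance
$d$. The expected number of such vortices is at most
$n|T|(\pi nd^2)^5\le|T|K^{-5}$. By the Markov and Chebyshev inequalities,
except with probability $2K^{-2}$, there are at most $|T|K^{-3}$ of them and
$\#X\le|T|/K$. If in addition the procedure does not fail, then
$\sum_ik_i^2\le6|T|/K$. The minimal solution for any $\lambda\ge1+1/K$ lies
below $W$, so by Eq.~(\ref{glue}) it satisfies
\begin{equation}
\frac{1}{|T|}\int_T\frac{|\phi|^2}{v^2}\,d^2x\ge1-\frac CK\;.
\label{order}
\end{equation}

\section{The Critical Droplet}

We now show that the exponent $K/2$ in Eq.~(\ref{upper}) is exact. The first
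step is deterministic and applies to any locally finite configuration $X$ in
the complex plane. Let $w(t)=\max(0,1-\ee^{1-t})$ and define
\begin{equation}
\Sigma(x)=\sum_{p\in X}w(|x|-|p|)\,\frac{|x|^2-|p|^2}{|x-p|^2}\;.
\label{Sigma}
\end{equation}
This counts the vortices inside the circle through $x$, each weighted by its
Poisson kernel. Suppose that
\begin{equation}
\Sigma(x)\ge\frac{|x|}{2}+200\ln|x|\qquad\text{for all }|x|\ge3\;,
\label{crit}
\end{equation}
and that Eq.~(\ref{eq}) has a positive solution $U$ in the plane. We will reach
a contradiction by pushing a circular domain wall out to infinity.

For $r\ge3$ put $R=r+10\ln r\le5r$ and $m=\min_{|x|=r}\Sigma(x)$. Equation
(\ref{crit}) gives $2m\ge R+3$. Consider on $B_R$ the Green potential
\begin{equation}
P_r(y)=2\sum_{p\in X}w(r-|p|)\ln\frac{|R^2-\bar py|}{R\,|y-p|}\;,\qquad
-\Delta P_r=4\pi\sum_{p\in X}w(r-|p|)\,\delta_p\;,
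\end{equation}
which vanishes on $|y|=R$. The function
$\sigma(y)=\sum_pw(r-|p|)\,{\rm Re}[(y+p)/(y-p)]$ is bounded and harmonic for
$|y|\ge r$, and equals $\Sigma$ on $|y|=r$. Hence $\sigma\ge m$ for $|y|\ge r$.
Direct differentiation gives
\begin{equation}
-|y|\,\frac{\partial P_r}{\partial|y|}=\sigma(y)+\sigma(R^2/\bar y)\ge2m
\qquad(r\le|y|\le R)\;.
\label{slope}
\end{equation}
Set $F=P_r-1+|y|^2/R^2$, so that $\Delta F=4/R^2$ away from the vortices. From
Eq.~(\ref{slope}), and because $P_r$ is superharmonic, we have
\begin{equation}
F\ge0\ \text{ and }\ |\nabla F|\ge1+\frac1R\quad\text{for }r\le|y|\le R\;,
\qquad F\ge10\ln r-1\quad\text{for }|y|\le r\;.
\label{F}
\end{equation}

The flat domain wall of Ref.~\cite{jlw} is $U=\ln(1+\ee^{x_1})$. We compose a
shifted version of this profile with $F$ and define
\begin{equation}
Z_r=\ln\frac{R+\ee^{F}}{R+1}\;,\qquad q=\frac{\ee^F}{R+\ee^F}\;.
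\end{equation}
Then $0\le Z_r\le F\le P_r$. Also $\ee^{-Z_r}=(1+1/R)(1-q)$, which implies
$\beta(Z_r)\le(1+1/R)\,q(1-q)$. Away from the vortices
$\Delta Z_r=q\Delta F+q(1-q)|\nabla F|^2$, and so
\begin{equation}
\Delta Z_r-\beta(Z_r)\ge q\left[\frac{4}{R^2}+(1-q)
\left(|\nabla F|^2-1-\frac1R\right)\right]>0\;.
\label{sub}
\end{equation}
In the annulus the positivity follows from the gradient bound in
Eq.~(\ref{F}). In $B_r$ it follows from
$(1+1/R)(1-q)\le(R+1)\ee^{-F}\le17r^{-9}<4/R^2$.

For $r=3$ all the weights are at most $1-\ee^{-2}$. Since $\beta\le1/4$, the
maximum principle gives
\begin{equation}
U>(1+\ee^{-2})P_3-\frac{R^2-|y|^2}{16}\qquad(|y|\le R)\;.
\end{equation}
By Eq.~(\ref{slope}) and superharmonicity,
$P_3\ge2m\ln[R/\max(|y|,3)]\ge m(R^2-|y|^2)/(2R^2)$. Here $R<14$ and
$m>200>\ee^2R^2/8$. Therefore $U>P_3\ge Z_3$.

We now increase $r$, as in the sweeping principle of Serrin (see
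Ref.~\cite{satt}). The difference $U-Z_r$ is continuous in $(r,y)$ away from
the vortices, and it is positive on $|y|=R$. At each vortex it tends to
$+\infty$, locally uniformly in $r$, because $w<1$. If it ever ceased to be
positive, it would have at the first such $r$ a zero minimum at an interior
point that is not a vortex. At that point
$\Delta Z_r\le\Delta U=\beta(U)=\beta(Z_r)$, contrary to Eq.~(\ref{sub}). Hence
$U>Z_r$ for every $r$. But $Z_r\ge9\ln r-C$ on $B_r$, so $U$ would be infinite
everywhere. We conclude that \emph{if Eq.~(\ref{crit}) holds, then
Eq.~(\ref{eq}) with $\lambda=1$ has no positive solution in the plane.} Applied
to the periodic extension of a configuration on $T$, this gives
$\lambda_c(X)>1$.

We return to the Poisson process (\ref{setup}). Let $L=1024K$, and call the
origin a \emph{nucleus} if the inequality in Eq.~(\ref{crit}) holds for
$3\le|x|\le L$. This event depends only on $X\cap B_L$. To bound its probability
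$p_K$ from below, let $\QQ$ be the Poisson law on the annulus $1<|p|<L$ with the
enhanced density
\begin{equation}
\varrho(p)=\max\left(n,\frac{1}{4\pi|p|}\right),\qquad
\frac12\le2\pi|p|\,\varrho(p)\le256\;.
\end{equation}
This density differs from $n$ only for $|p|<2K$.

Let $\Sigma'$ be the contribution of the annulus to $\Sigma$, and let $|x|=r$
with $3\le r\le L$. On a circle $|p|=s<r$ the Poisson kernel has average $1$,
and its square has average $(r^2+s^2)/(r^2-s^2)\le r/(r-s)$. Since
$\int_0^\infty(1-w)\,dt=2$, the mean and variance of $\Sigma'(x)$ under $\QQ$
satisfy
\begin{equation}
\langle\Sigma'(x)\rangle_\QQ\ge\frac{r-3}{2}\;,\qquad
{\rm Var}_\QQ\,\Sigma'(x)\le256\,r\ln r\le CK\ln K\;.
\end{equation}
A sum of a nonnegative function over a Poisson process falls below its mean by
more than $t$ with probability at most $\exp[-t^2/(2\,{\rm Var})]$. This follows
from its Laplace transform and from $\ee^{-a}-1+a\le a^2/2$ for $a\ge0$. We
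choose $t=C\sqrt K\ln K$ so that this probability is at most $K^{-20}$, and we
apply the bound on a net of $CK^{10}$ points $x$ with mesh $K^{-4}$. Each term
of $\Sigma'$ has Lipschitz constant at most $CK$. By Markov's inequality there
are at most $K^2$ terms, except with probability $C/K$. Thus the event
\begin{equation}
E=\left\{\Sigma'(x)\ge\frac{|x|}{2}-2t\ \text{ for all }3\le|x|\le L\right\}
\end{equation}
has $\QQ(E)\ge3/4$.

The cost of the change of density is measured by
$Y=\ln(d\QQ/d\PP)=\sum_p\ln[\varrho(p)/n]-\int(\varrho-n)\,d^2p$. Its mean and
variance under $\QQ$ are bounded by
\begin{equation}
\langle Y\rangle_\QQ\le\frac12\int_0^{2K}\left(\ln\frac{2K}{s}-1+\frac{s}{2K}
\right)ds=\frac K2\;,\qquad
{\rm Var}_\QQ\,Y\le\frac12\int_0^{2K}\ln^2\frac{2K}{s}\,ds=2K\;.
\end{equation}
By Chebyshev's inequality, $Y\le K/2+3\sqrt K$ with $\QQ$-probability at least
$3/4$. Integrating $\ee^{-Y}$ over the intersection of this event with $E$, we
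find $\PP(E)\ge\frac12\exp(-K/2-3\sqrt K)$.

The deficit $2t$ is made up by vortices in the unit disk, each of which adds at
least $1/4$ to $\Sigma(x)$ for $|x|\ge3$. Independently of $E$, this disk
contains $\lceil12t\rceil$ vortices with probability at least
$\exp(-Ct\ln K)$. Since $t\ge200\ln L$, the two events together make the origin
a nucleus. Hence
\begin{equation}
p_K\ge\exp\left(-\frac K2-C\sqrt K\ln^2K\right).
\label{pK}
\end{equation}

Beyond the radius $L$ no rare fluctuation is needed. For $|x|\ge L$, each
vortex with $|p|\le|x|/2$ adds at least $1/4$ to $\Sigma(x)$. The inequality in
Eq.~(\ref{crit}) therefore holds for all $|x|\ge L$ provided that
\begin{equation}
\#(X\cap B_\rho)\ge8\rho\qquad\text{for all }\rho\ge512K\;.
\label{far}
\end{equation}
Take $\rho_0=c\sqrt{|T|}$ so small that $B_{\rho_0}$ is embedded in $T$. For
$\rho\le\rho_0$ the number in Eq.~(\ref{far}) is a Poisson variable of mean
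$\rho^2/(8K)$. It is less than half of its mean with probability at most
$\exp[-\rho^2/(64K)]$. Summed over the radii $2^j\cdot512K$, $j\ge0$, these
probabilities give less than $\ee^{-2K}$. Outside this exceptional event,
$\#(X\cap B_\rho)\ge\rho^2/(64K)\ge8\rho$ for $512K\le\rho\le\rho_0$. For
$\rho>\rho_0$, the disk $B_\rho$ contains at least $c\rho^2/\rho_0^2$ disjoint
periodic copies of $B_{\rho_0}$, and hence at least $c\rho^2/K\ge8\rho$
vortices. So Eq.~(\ref{far}) fails with probability at most $\ee^{-2K}$.

Finally, we place in $T$ at least $c|T|/K^2$ disjoint disks of radius $L$. Their
centers are nuclei independently of one another. Equation (\ref{far}) holds
about all the centers except with probability $|T|\ee^{-2K}$, and in that case
a single nucleus excludes every solution. We arrive at the counterpart of
Eq.~(\ref{upper}),
\begin{equation}
\PP\left[\lambda_c(X)>1\right]\ge
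1-\exp\left(-|T|\,\ee^{-K/2-C\sqrt K\ln^2K}\right)-|T|\,\ee^{-2K}\;.
\label{lower}
\end{equation}

\section{The Critical Chern-Simons Parameter}

We now restore the original units. Let $X_N$ consist of $N$ independent uniform
points of $\Omega$, and write
\begin{equation}
\Lambda=\frac{|\Omega|\,\lambda_c(X_N)}{16\pi N}\;,\qquad\text{so that}\qquad
\theta_c=e^2v^2\sqrt{\frac{|\Omega|}{4\pi N\Lambda}}\;.
\end{equation}
The bound (\ref{CY}) says that $\Lambda\ge1$.

By taking Poisson numbers of points from one infinite sequence, we obtain
Poisson processes $X^\pm$ with mean numbers $N^\pm=N\pm N^{2/3}$. They satisfy
$X^-\subset X_N\subset X^+$ except with probability $2\exp(-cN^{1/3})$. If
$\Omega$ is dilated to the area $|T|=8\pi KN^\pm$, the process $X^\pm$ has
density $1/(8\pi K)$. The conditions (\ref{setup}) hold for large $N$ when $K$
lies between $\frac32\ln N$ and any fixed multiple of $\ln N$. Since $\lambda_c$
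increases with the set of vortices, Eqs.~(\ref{upper}) and (\ref{lower}) give,
in this range,
\begin{eqnarray}
\PP\left[\Lambda>\frac K2+1\right]&\le&N\,\ee^{-K/2+C\ln^5K}\;,
\label{up2}\\
\PP\left[\Lambda>\frac K2-1\right]&\ge&
1-\exp\left(-N\,\ee^{-K/2-C\sqrt K\ln^2K}\right)-N\ee^{-K}\;.
\label{low2}
\end{eqnarray}
We choose $K/2=\ln N+C'(\ln\ln N)^5$ in the first inequality and
$K/2=\ln N-C'\sqrt{\ln N}\,(\ln\ln N)^2$ in the second, with $C'$ large. This
proves our main result. \emph{On every flat torus and for all large $N$, with
probability at least $1-1/\ln N$,}
\begin{equation}
\ln N-C\sqrt{\ln N}\,(\ln\ln N)^2\;\le\;\frac{|\Omega|\,\lambda_c}{16\pi N}
\;\le\;\ln N+C(\ln\ln N)^5\;.
\label{result}
\end{equation}
\emph{In particular, the critical CS parameter is given by Eq.~(\ref{main}).}

Some exceptional configurations must be allowed. For example, tile $\Omega$ by
$N=j^2$ reduced copies of itself with one vortex in each. Repeating a
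one-vortex solution shows that $\Lambda$ then stays bounded. The logarithm in
Eq.~(\ref{result}) is thus an effect of disorder. The frequency of the
exceptions in the other direction follows by taking $K/2=x^{-2}\ln N\mp1$ in
Eqs.~(\ref{up2}) and (\ref{low2}), respectively. For every fixed $0<x<1$,
\begin{equation}
\PP\left[\theta_c<x\,\theta_*\right]=N^{\,1-1/x^2+o(1)}\;.
\label{tail}
\end{equation}

To describe the nature of the transition, let $\eta(\theta)$ be the largest
spatial mean of $|\phi|^2/v^2$ among the self-dual solutions with zeros $X_N$,
and let $\eta=0$ when there are none. In both cases $\eta$ is the limit of the
mean of $\exp(-U^{(j)})$ under the iteration (\ref{iter}), which starts from
the broken vacuum. Indeed, if there is no solution, then
$\int U^{(j)}\to\infty$, and
$U^{(j+1)}\ge(\min G)(\int U^{(j)}-|T|/4)$ diverges uniformly.

We apply Eq.~(\ref{order}) to $X^+$, with the first choice of $K$ above.
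Removing vortices only increases $|\phi|$, so the same bound holds for $X_N$.
Together with Eq.~(\ref{result}), this shows that for fixed $x$, with
probability tending to one,
\begin{equation}
1-\frac{C}{\ln N}\le\eta(x\theta_*)\le1\quad\text{if }0<x<1\;,\qquad
\eta(x\theta_*)=0\quad\text{if }x>1\;.
\label{jump}
\end{equation}
As $N\to\infty$ the order parameter becomes a step function of
$\theta/\theta_*$. In this sense the transition is of first order, and the jump
is the largest possible one.

The same estimates apply when the vortices are drawn independently from a
continuous probability density $f$ on $\Omega$, with constants that now depend
on $f$. The process $X^+$ is contained in a homogeneous one of density
$N^+\max f$, to which Eq.~(\ref{upper}) applies. In the other direction, fix
$\varepsilon>0$ and a disk on which $f\ge(1-\varepsilon)\max f$. On this disk
$X^-$ contains a homogeneous process of density $(1-\varepsilon)N^-\max f$. The
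derivation of Eq.~(\ref{lower}) used only the vortices within distance $\rho_0$
of the chosen centers, and their periodic copies. We may therefore take the
centers in the concentric disk of half the radius, with $\rho_0$ equal to that
half radius. Letting $N\to\infty$ and then $\varepsilon\to0$, we obtain
\begin{equation}
\frac{\lambda_c}{N\ln N}\longrightarrow16\pi\max f\qquad\text{in probability}.
\label{nonuniform}
\end{equation}

Lastly, consider a Poisson process of any positive density in the infinite
plane, at any $\theta>0$, and rescale to $\lambda=1$. Deleting vortices only
decreases $\Sigma$, so we may thin the process until $K$ is large. The Poisson
estimate leading to Eq.~(\ref{far}) now applies at all radii. Hence
Eq.~(\ref{crit}) holds about the origin with probability at least
$p_K-\ee^{-2K}>0$. By ergodicity, it holds almost surely about some point with
integer coordinates. \emph{Almost surely, there is no self-dual solution in the
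plane with $|\phi|<v$ and these zeros.}

\section{Conclusions}

We have located the Caffarelli-Yang critical point of the self-dual CSH model
for typical configurations of many vortices, including the numerical constant.
At mean vortex density $\bar n=N/|\Omega|$ it is
$\theta_c\simeq e^2v^2/\sqrt{4\pi\bar n\ln N}$. The constant can be found
exactly because two independent estimates agree. The isoperimetric bound
(\ref{iso}) limits the growth of droplets of every shape, while the circular
wall of Sec. IV attains that limit to leading order. The same analysis gives
the tail exponent (\ref{tail}), the discontinuity (\ref{jump}) and the
dependence (\ref{nonuniform}) on the density profile.

This threshold is not a fixed multiple of $e^2$. For typical configurations it
tends to zero in the thermodynamic limit at fixed density, although the bound
(\ref{CY}) stays constant there. The estimate of Ref.~\cite{rm} should
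therefore not be identified with the critical point of Ref.~\cite{cy}. That
estimate comes from a balance between the energy and the entropy of vortex
world lines in the quantum theory. Our results concern the classical self-dual
condensates and do not decide whether such world lines proliferate.

The corrections in Eq.~(\ref{main}) decay very slowly, so the formula is an
asymptotic statement and need not be accurate for moderate $N$. We do not claim
that either error term in Eq.~(\ref{result}) is optimal. The next term of the
expansion remains to be found, as does the effect of a Maxwell term or of
correlations between the vortex positions.

\begin{thebibliography}{99}

\bibitem{hkp} J. Hong, Y. Kim and P. Y. Pac, Phys. Rev. Lett. {\bf 64}, 2230
(1990).

\bibitem{jw} R. Jackiw and E. J. Weinberg, Phys. Rev. Lett. {\bf 64}, 2234
(1990).

\bibitem{jlw} R. Jackiw, K. Lee and E. J. Weinberg, Phys. Rev. D {\bf 42}, 3488
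(1990).

\bibitem{wang} R. Wang, Commun. Math. Phys. {\bf 137}, 587 (1991).

\bibitem{sy} J. Spruck and Y. Yang, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire {\bf 12}, 75 (1995).

\bibitem{cy} L. A. Caffarelli and Y. Yang, Commun. Math. Phys. {\bf 168}, 321
(1995).

\bibitem{tar} G. Tarantello, J. Math. Phys. {\bf 37}, 3769 (1996).

\bibitem{ly} C.-S. Lin and S. Yan, Arch. Ration. Mech. Anal. {\bf 207}, 353
(2013).

\bibitem{defm} M. del Pino, P. Esposito, P. Figueroa and M. Musso,
\emph{Non-topological condensates for the self-dual Chern-Simons-Higgs model},
arXiv:1305.5863.

\bibitem{lz} Y. Lee and L. Zhang, \emph{Non-simple blow-up for the
Chern-Simons-Higgs equation on Riemannian surfaces}, arXiv:2609.20042.

\bibitem{han} X. Han, Nonlinear Anal. Real World Appl. {\bf 16}, 90 (2014),
arXiv:1202.2558.

\bibitem{hs} J. Han and K. Song, \emph{Existence of multiple solutions for the
generalized Abelian Chern-Simons-Higgs model on a torus}, arXiv:2608.01275.

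\bibitem{fs} S. P. Flood and J. M. Speight, \emph{Chern-Simons deformation of
vortices on compact domains}, arXiv:1708.05348.

\bibitem{bradlow} S. B. Bradlow, Commun. Math. Phys. {\bf 135}, 1 (1990).

\bibitem{wy} S. Wang and Y. Yang, SIAM J. Math. Anal. {\bf 23}, 1125 (1992).

\bibitem{rm} R. O. Ramos and J. F. Medeiros Neto, \emph{Vortex condensation in
the dual Chern-Simons Higgs model}, arXiv:0711.0798.

\bibitem{casimir} J. F. de Medeiros Neto, R. O. Ramos and C. R. M. Santos,
\emph{Casimir force due to condensed vortices in a plane}, arXiv:1209.6296.

\bibitem{bg} S. Bolognesi and S. B. Gudnason, \emph{A note on Chern-Simons
solitons: a type III vortex from the wall vortex}, arXiv:0711.3803.

\bibitem{al} M. Aizenman and J. L. Lebowitz, J. Phys. A {\bf 21}, 3801 (1988).

\bibitem{holroyd} A. E. Holroyd, Probab. Theory Relat. Fields {\bf 125}, 195
(2003), arXiv:math/0206132.

\bibitem{chenli} W. Chen and C. Li, Duke Math. J. {\bf 63}, 615 (1991).

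\bibitem{gt} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order} (Springer, Berlin, 2001).

\bibitem{lp} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}
(Cambridge University Press, Cambridge, 2017), Chap. 4.

\bibitem{satt} D. H. Sattinger, Indiana Univ. Math. J. {\bf 21}, 979 (1972).

\end{thebibliography}

\end{document}
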